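\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Five squares minus four pentagons:\\ a short disproof of Keleti's perimeter-to-area conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiss and Vidny\'anszky showed that a union of five unit squares can have perimeter-to-area ratio greater than $4$, answering a question of Keleti. We give a short proof by writing the indicator function of the union as that of five squares minus that of four regular pentagons. The same proof gives a counterexample of $n+1$ regular $n$-gons for every $n\ge 3$.
\end{abstract}

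\section{Introduction}
By a theorem of Keleti \cite{keleti}, the perimeter of a finite union of unit squares is at most a constant multiple of its area. He conjectured that the best constant is $4$, the value for one square. The same can be asked about any regular polygon.

\begin{question}
(Keleti) Does every finite union of congruent regular $n$-gons have perimeter-to-area ratio at most that of one of them?
\end{question}

For squares, Gyenes \cite{gyenesszak,gyenes} obtained the bound $5.6$. He also confirmed the conjecture for concentric squares, for axis-parallel squares and for two squares. Humke, Marcott, Mellem and Stiegler \cite{humke,humke1} studied what a counterexample would have to look like.

Kiss and Vidny\'anszky \cite{kv} answered the question negatively with five squares and with four triangles. (We follow the arXiv version of their paper.) They take concentric polygons and shift them slightly. They then follow the boundary segments near each kind of vertex to see that the perimeter is unchanged, and compare the regions gained and lost to see that the area drops. Squares and triangles are handled by separate calculations. We know of no other published proof.

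Our examples are essentially theirs: we rotate a polygon about a point near its centre, and their five squares arise when this point is on a diagonal. The new ingredient is one counting identity, which gives the area and the perimeter of the union at the same time. No vertex, angle or edge of the union has to be determined. The proof works for every $n$, and so it also settles \cite[Conjecture~4.1]{kv}. Section~\ref{s:other}, which is not needed for these results, reduces the number of polygons and proves \cite[Conjecture~4.2]{kv}. We close with some open problems.

\section{Results}
We write $a(X)$, $p(X)$, $\partial X$ and $\one_X$ for the area, perimeter, boundary and indicator function of a closed polygonal region $X$. A polygon is always bounded by one simple closed curve.

\begin{definition}
Let $K$ be an equiangular convex $N$-gon, and let $H_1,\dots,H_N$ be the closed half-planes that define its sides, in cyclic order. If $k$ divides $N$ and $N/k\ge3$, the \textit{$k$-extensions} of $K$ are the convex polygons
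\[
\bigcap_{m\equiv j \ (\mathrm{mod}\ k)} H_m \qquad (j=1,\dots,k),
\]
each obtained by extending every $k$th side of $K$.
\end{definition}

For example, the $5$-extensions of a regular $20$-gon are five squares, and its $4$-extensions are four pentagons.

\subsection{A counterexample of 5 squares}

\begin{theorem}[{\cite[Theorem~2.4]{kv}}]\label{t:squares}
There are five unit squares whose union is a polygon $U$ with $p(U)>4a(U)$.
\end{theorem}

We will use the case $n=4$ of the following lemma.

\begin{lemma}\label{l:count}
Let $n\ge3$ and let $K$ be an equiangular convex $n(n+1)$-gon, with $(n+1)$-extensions $P_1,\dots,P_{n+1}$ and $n$-extensions $Q_1,\dots,Q_n$. Then $U=\bigcup_j P_j$ is a polygon, and
\[
a(U)=\sum_j a(P_j)-\sum_i a(Q_i),\qquad p(U)=\sum_j p(P_j)-\sum_i p(Q_i).
\]
\end{lemma}

\begin{proof}
Suppose that a point $x$ lies outside exactly $s$ of the half-planes $H_m$. These are cyclically consecutive: for $x\notin K$ they belong to the sides of $K$ facing $x$, between the two tangents from $x$. Hence, if $s\le n$, then $x$ lies in exactly $n+1-s$ of the $P_j$ and $n-s$ of the $Q_i$. If $s>n$, it lies in none of either. Therefore
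\begin{equation}\label{e:count}
\one_U=\sum_j\one_{P_j}-\sum_i\one_{Q_i},
\end{equation}
and integration gives the formula for the area.

Fix an interior point of $K$. A ray from this point leaves each $P_j$ and each $Q_i$ at a single boundary point, which depends continuously on the ray. Taking the farthest exit from the $P_j$, we see that the same holds for $U$, so $U$ is a polygon. Comparing the jumps of the two sides of \eqref{e:count} along these rays, we get $\one_{\partial U}=\sum_j\one_{\partial P_j}-\sum_i\one_{\partial Q_i}$. Integration with respect to length gives the formula for the perimeter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:squares}]
Rotate a unit square about an interior point $O$ by the multiples of $72^\circ$, and let $U$ be the union of the five copies. If $O$ is the centre, the twenty side lines bound a regular $20$-gon, because the angles $i\cdot 90^\circ+j\cdot72^\circ$ run through all multiples of $18^\circ$. Choose $O$ different from the centre, but so close to it that the lines still bound a convex $20$-gon $K$. Their directions do not depend on $O$, so $K$ is equiangular.

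Let $h_1,\dots,h_4$ be the distances from $O$ to the sides of the square. Their sum is $2$, and they are not all $\frac12$. The $5$-extensions of $K$ are the five squares. Each $4$-extension is bounded by the five rotated copies of one side line, so it is a regular pentagon of inradius $h_i$ (Figure~\ref{f:five}). It has perimeter $ch_i$ and area $ch_i^2/2$, where $c=10\tan36^\circ$. By Lemma~\ref{l:count},
\[
p(U)=20-2c,\qquad a(U)=5-\frac c2\sum_i h_i^2,
\]
and so
\[
p(U)-4a(U)=2c\Bigl(\sum_i h_i^2-1\Bigr)=2c\sum_i\Bigl(h_i-\frac12\Bigr)^2>0.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.4,line join=round]
\foreach \ang in {0,72,144,216,288}
  {\draw[rotate=\ang] (-0.475,-0.475) rectangle (0.525,0.525);}
\fill (0,0) circle (0.008) node[below] {$O$};
\begin{scope}[xshift=1.7cm]
\foreach \ang in {0,72,144,216,288}
  {\draw[rotate=\ang] (-0.475,-0.475) rectangle (0.525,0.525);}
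\foreach \ang/\rad/\col in {0/0.6489/red,90/0.6489/blue,180/0.5871/green,270/0.5871/orange}
  {\draw[color=\col,thick,rotate=\ang]
   (36:\rad)--(108:\rad)--(180:\rad)--(252:\rad)--(324:\rad)--cycle;}
\fill (0,0) circle (0.008) node[below] {$O$};
\end{scope}
\end{tikzpicture}
\caption{The boundaries of the five squares (left) split into the boundary of their union and the boundaries of four regular pentagons (right).}
\label{f:five}
\end{figure}

\subsection{A counterexample of $n+1$ regular $n$-gons}

From now on $P$ is a regular $n$-gon with side length $1$ and inradius $r$, so that $p(P)/a(P)=2/r$. The case $n=3$ below gives \cite[Theorem~2.8]{kv}.

\begin{theorem}\label{t:all}
Let $n\ge3$, and let $O$ be sufficiently close to, but different from, the centre of $P$. Then the union $U$ of the copies of $P$ rotated about $O$ by the multiples of $2\pi/(n+1)$ is a polygon with $p(U)/a(U)>2/r$.
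\end{theorem}

\begin{proof}
Let $h_1,\dots,h_n$ be the distances from $O$ to the side lines of $P$. They are not all equal to $r$, and $\sum_i h_i=2a(P)=nr$ (Viviani's theorem). As $n$ and $n+1$ are coprime, the side lines of the copies again bound an equiangular convex $n(n+1)$-gon. Its $(n+1)$-extensions are the copies of $P$. Its $n$-extensions are regular $(n+1)$-gons with perimeter $ch_i$ and area $ch_i^2/2$, where $c=2(n+1)\tan\frac{\pi}{n+1}$. Since $rp(P)=2a(P)$, Lemma~\ref{l:count} gives
\[
rp(U)-2a(U)=c\sum_i(h_i^2-rh_i)=c\sum_i(h_i-r)^2>0.\qedhere
\]
\end{proof}

\section{Other counterexamples}\label{s:other}

Examples with four squares and with three triangles are given without proof in \cite[Section~3]{kv}, and \cite[Question~4.4]{kv} asks whether the least possible number of $n$-gons is $n$. The next theorem shows that four squares and three triangles do suffice, and that fewer than $n$ polygons suffice for $n\ge5$.

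\begin{theorem}\label{t:few}
If $n\ge3$ and $k>n/2+1$, then some union of $k$ congruent copies of $P$ is a polygon with perimeter-to-area ratio greater than $2/r$.
\end{theorem}

We can also decide which numbers of rotated copies work in Theorem~\ref{t:all}.

\begin{theorem}\label{t:which}
Let $n\ge3$ and $k\ge2$ be coprime, and let $O$ be sufficiently close to, but different from, the centre of $P$. The union of the copies of $P$ rotated about $O$ by the multiples of $2\pi/k$ has perimeter-to-area ratio greater than $2/r$ if and only if $k\equiv1\pmod n$.
\end{theorem}

The shifted $(k,n)$-setups of \cite{kv} are the case in which the centre of $P$ is displaced from $O$ towards a vertex. Thus Theorems~\ref{t:all} and~\ref{t:which} confirm Conjectures~4.1 and~4.2 of that paper for all sufficiently small shifts.

Both theorems of this section come from one family of examples. Take $O$ as the origin, let $k\ge2$, and put $\varphi=2\pi/(kn)$ and $\psi=(k-1)\varphi$. Let $u_m$ be the unit vector at angle $m\varphi$, with $m$ read modulo $kn$. Fix an integer $q\equiv1\pmod n$, an angle $\gamma$ and $\varepsilon>0$. For $j$ modulo $k$, let $P_j$ be the copy of $P$ whose outer normals are the $u_m$ with $m\equiv j\pmod k$ and whose centre $v_j$ has polar coordinates $(\varepsilon,\ \gamma+(1-q)j\varphi)$.

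\begin{lemma}\label{l:sign}
If $\varepsilon$ is small enough in terms of $k$ and $n$, then $U=\bigcup_jP_j$ is a polygon, and $rp(U)-2a(U)$ has the same sign as $\cos q\psi-\cos\psi$.
\end{lemma}

\begin{proof}
The side of $P_j$ with normal $u_m$ lies on the boundary line $L_m$ of the half-plane $H_m=\{x:\langle x,u_m\rangle\le r+t_m\}$, where
\[
t_m=\langle v_j,u_m\rangle=\varepsilon\cos(qm\varphi-\gamma).
\]
Here we used that $kn$ divides $(q-1)(m-j)$. The $t_m$ are not all zero, and $\sum_m t_m=0$ because the normals of each $P_j$ sum to zero. For small $\varepsilon$ the set $K=\bigcap_m H_m$ is a convex $kn$-gon around $O$, and $U$ is a polygon as in Lemma~\ref{l:count}.

Walk along $L_m$ from the $m$th side of $K$ towards $L_{m+1}$. The half-planes that miss our position are consecutive and never include $H_m$. So we leave $H_{m+1},H_{m+2},\dots,H_{m+k}$ first, and in this order. Thus we leave the last polygon other than $P_m$ at $L_{m+k-1}$, and the side of $P_m$ ends at $L_{m+k}$. The opposite direction is symmetric. Hence the part of this side in the interior of $U$ is the segment between $L_{m-k+1}$ and $L_{m+k-1}$, and the part on $\partial U$ has length
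\[
\ell_m=1-\frac{(r+t_{m-k+1})+(r+t_{m+k-1})-2(r+t_m)\cos\psi}{\sin\psi}.
\]
Since $t_{m-k+1}+t_{m+k-1}=2t_m\cos q\psi$, we have $\ell_m=\ell-\lambda t_m$, where $\ell$ does not depend on $m$ and $\lambda=2(\cos q\psi-\cos\psi)/\sin\psi$. Now cut $U$ into triangles with apex $O$, as Gyenes \cite{gyenesszak} did in the concentric case. This gives
\[
rp(U)-2a(U)=r\sum_m\ell_m-\sum_m(r+t_m)\ell_m=\lambda\sum_m t_m^2,
\]
and the lemma follows because $0<\psi<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:few}]
Take $q=n+1$, so that $q\psi=2\pi+(k-n-1)\varphi$. The hypothesis gives $|k-n-1|<k-1$. Hence $\cos q\psi>\cos\psi$, and Lemma~\ref{l:sign} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:which}]
Take $q=kb$, where $kb\equiv1\pmod n$. Then $t_{m+n}=t_m$, so the rotation about $O$ by $n\varphi=2\pi/k$ maps $P_j$ to $P_{j+n}$. The $P_j$ are therefore the $k$ rotated copies of $P_0$, and we may choose the axes, $\varepsilon$ and $\gamma$ so that $P_0=P$.

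Now $q\psi=2\pi b(k-1)/n$, and $b$ is coprime to $n$. If $k\equiv1\pmod n$, then $\cos q\psi=1>\cos\psi$. Otherwise $\cos q\psi\le\cos(2\pi/n)<\cos\psi$. Lemma~\ref{l:sign} completes the proof.
\end{proof}

\section{Open problems}

Two squares never give a counterexample, by the result of Gyenes, while four can. Theorem~\ref{t:few} suggests the following revision of \cite[Question~4.4]{kv}.

\begin{question}
Does every counterexample made of regular $n$-gons use at least $\lfloor n/2\rfloor+2$ of them? In particular, does Keleti's inequality hold for three squares?
\end{question}

Kiss and Vidny\'anszky also ask about higher dimensions. Lemma~\ref{l:count} relies on the cyclic order of the sides, so it does not carry over directly.

\begin{question}
Is there an identity like \eqref{e:count} that yields a union of unit cubes with surface-to-volume ratio greater than $6$?
\end{question}

\end{document}
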